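# Stability of Split Tangent Sheaves beyond Kupka Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the splitting type of the tangent sheaf of a foliation on $\mathbb P^n$ persists under deformation for a large class of non-Kupka singularities of codimension two. For foliations of codimension one, it suffices that the transversal types have no nontrivial unfolding, and this local condition is optimal. In every codimension, arbitrary singularities are allowed within a sharp bound on their degree. As an application we obtain generically non-reduced components of the space of codimension one foliations in every odd degree $\ge 3$.

## 1. Introduction and Statement of Results

Let $\mathscr F_q(n,d)$ and $\mathscr D_q(n,d)$ be the spaces of foliations and of distributions of codimension $q$ and degree $d$ on the complex projective space $\mathbb P^n$. We study when a foliation whose tangent sheaf is a sum of line bundles has a neighborhood on which the splitting type is constant. Throughout, $p=n-q\ge2$ is the dimension of the leaves.

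### 1.1. Known Results

Cukierman and Pereira [CP, Theorems 1 and 2] proved this stability in two cases: for $q=1$ when the non-Kupka singular set has codimension at least three, and for $q\ge2$ when the whole singular set does. Quallbrunn [Q] recovered the first case from a duality between families of distributions and of Pfaff systems. Velazquez [V] obtained scheme-theoretic versions for Lie algebra actions.

The most general statement we know is due to Pereira and dos Santos [PS, §1.1]. In any codimension, and in any smooth proper family, local freeness of the tangent sheaf is open at a foliation whose non-Kupka set has codimension at least three.

### 1.2. Motivation

For $q=1$, the Kupka condition says that the transversal type has no nontrivial unfolding *to first order*; see [Su, MMQ]. First-order unfoldings may be obstructed, so one can hope that only actual unfoldings matter. One can also hope that a small singular component is unable to carry a global deformation. We confirm both expectations.

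### 1.3. Basic Definitions

Let $\omega=a\,dx+b\,dy$ be a formal $1$-form with an isolated singularity at $0\in\mathbb C^2$. An **unfolding** of $\omega$ is an integrable formal $1$-form
$$\Omega=A\,dx+B\,dy+h\,ds$$
on $(\mathbb C^3,0)$ which restricts to $\omega$ on $s=0$. It is **trivial** if $h\in(A,B)$, that is, if it is tangent to a vector field $\partial_s+\xi$ with $\xi(s)=0$. We call $\omega$ **u-rigid** if all its unfoldings are trivial.

Let $\mathcal F$ be a codimension $q$ foliation, given locally by a $q$-form $\omega$. The coefficients of $\omega$ define the scheme $\mathrm{Sing}(\mathcal F)$. An irreducible component $Z$ of codimension two of this scheme is **tame** if one of the following holds at *some* point of $Z$.

* **(K)** $d\omega\neq0$. This is the Kupka condition.
* **(R)** $q=1$, and the restriction of $\omega$ to some smooth surface through the point has an isolated u-rigid singularity there.
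* **(S)** The restriction of $\omega$ to some smooth germ of dimension $q+1$ is $i_v\mathrm{vol}$, where $v$ has non-nilpotent linear part and is not formally orbitally equivalent to $x\partial_x-y\partial_y$.

On $\mathbb P^n$ we set
$$\delta(\mathcal F)=\sum_{Z\text{ not tame}}\operatorname{length}\big(\mathcal O_{\mathrm{Sing}(\mathcal F),Z}\big)\deg Z ,$$
the sum being over components of codimension two.

### 1.4. Main Results

**Theorem 1.** *Let $\mathcal F\in\mathscr F_q(n,d)$ have tangent sheaf $T\mathcal F\cong\bigoplus_{i=1}^p\mathcal O(e_i)$, embedded in $T\mathbb P^n$ by twisted vector fields $X_1,\dots,X_p$. Assume that either*

1. *$\delta(\mathcal F)=0$; or*
2. *$X_1,\dots,X_{p-1}$ are independent at the generic point of every non-tame component, and $\delta(\mathcal F)\le e_i-e_p-2$ for all $i<p$.*

*Then $T\mathcal F'\cong\bigoplus\mathcal O(e_i)$ for every $\mathcal F'$ in a Zariski neighborhood of $\mathcal F$. The same holds for distributions in $\mathscr D_q(n,d)$, provided every component of codimension two is counted as non-tame.*

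The theorems of [CP] are the cases in which only (K) occurs, or in which there is no component of codimension two. The bound in (2) is sharp in every degree $d\ge2$ (§6.1). The next result weakens the Kupka hypothesis of [PS] for complex families.

**Theorem 2.** *Let $\mathcal X\to\Delta$ be a holomorphic submersion onto a disc, and let $(\mathcal F_t)$ be a holomorphic family of foliations on its fibers. Suppose that $T\mathcal F_0$ is locally free and that every codimension two component of $\mathrm{Sing}(\mathcal F_0)$ is tame. Then, near the central fiber, the sheaves $T\mathcal F_t$ are the restrictions of a single vector bundle.*

For $q=1$, u-rigidity is also necessary for the formal local version of this statement (Remark 4.3). We claim no such optimality for (S). The third result makes (R) explicit.

**Theorem 3.** *Let $\omega$ be a formal $1$-form with an isolated singularity at $0\in\mathbb C^2$.*

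*(a) Suppose its linear part is nonzero. Then $\omega$ fails to be u-rigid if and only if, up to a unit and a change of coordinates, it is a pull-back under $(x,y)\mapsto(x^m,y)$ for some $m\ge2$. Moreover, $y\,dy+dG+y\,dH$ is u-rigid whenever $G,H\in x\mathbb C[[x]]$ have coprime orders.*

*(b) Suppose its initial part is $\omega_2=l_1l_2l_3\sum\lambda_i\,dl_i/l_i$, where the $l_i$ are pairwise independent linear forms and the $\lambda_i$ are linearly independent over $\mathbb Q$. Then $\omega$ fails to be u-rigid if and only if*
$$\omega=uF_1F_2F_3\sum\lambda_i\,dF_i/F_i$$
*for formal series $u=1+\cdots$ and $F_i=l_i+\cdots$. In particular, $\omega$ is u-rigid if its cubic part lies outside a proper linear subspace.*

Part (a) is essentially a formal version of Loray's preparation theorem [Lo]. Part (b) is in the spirit of the work of Cerveau and Mattei on logarithmic forms [CM]. In multiplicity at least three, Mattei's equisingular unfoldings [Ma] rule out (R), and one must rely on Theorem 1(2).

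The two main new steps are the openness of u-rigidity (Proposition 3.1) and the vanishing of a global obstruction (§5).

### 1.5. New Irreducible Components

**Theorem 4.** *Let $k\ge3$ be odd and put $N=k^2-2k+2$. Let $\mathcal F_k$ be the foliation of $\mathbb P^3$ generated in an affine chart by*
$$S=2x\partial_x+ky\partial_y+Nw\partial_w,\qquad v=y\partial_x+x^{k-1}\partial_y+y^{k-1}\partial_w .$$
*It has a line of non-Kupka singularities. For every $n\ge3$, the closure of the $\mathrm{Aut}(\mathbb P^n)$-orbit of its linear pull-back is a generically non-reduced irreducible component of $\mathscr F_1(n,k)$.*

Examples of non-reduced components were asked for at the end of [CP]. The first ones were found by computer in degree three [CLP], and the case $k=3$ falls under the classification given there. Theorem 4 also shows that Theorem 1 cannot be proved by computing Zariski tangent spaces.

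## 2. Preliminaries

### 2.1. Families and slices

A family $(\mathcal F_t)$ is given locally by a relative $q$-form $\omega=i_\Pi\mathrm{vol}$, where $\Pi$ is a relative $p$-vector whose zeros have codimension at least two in each fiber. Let $\mathcal T$ be the kernel of $\xi\mapsto\xi\wedge\Pi$ on relative vector fields.

We say that $\Pi$ **factors** at a point if its germ there is $Y_1\wedge\dots\wedge Y_p$, with the $Y_i$ holomorphic in all variables, including $t$. By Cramer's rule and Hartogs' theorem, the $Y_i$ then form a basis of $\mathcal T$ and restrict to bases of the $T\mathcal F_t$. Conversely, $\Pi$ factors wherever the saturated sheaf $\mathcal T$ is free. So the points where $\Pi$ does not factor form a closed analytic subset of $\{\Pi=0\}$.

Choose coordinates $(x,z)\in\mathbb C^{q+1}\times\mathbb C^{p-1}$ and write
$$\omega=i_v\mathrm{vol}_x+\sum_i dz_i\wedge i_{\sigma_i}\mathrm{vol}_x+(\text{terms with at least two }dz_i).$$
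Here $v$ and the $\sigma_i$ are a vector field and bivectors tangent to the slices $z=\text{const}$. Assume $v\not\equiv0$.

Where $v\ne0$, the leaves project onto the $z$-space, and $\partial_{z_i}+\xi$ is tangent to them exactly when $\sigma_i=\pm v\wedge\xi$, with a fixed sign. Hence $\sigma_i\wedge v=0$, and
$$\text{if every }\sigma_i\text{ is divisible by }v,\text{ then }\Pi\text{ factors.}\tag{2.1}$$
Indeed, in that case $\Pi=\pm v\wedge\bigwedge_i(\partial_{z_i}+\xi_i)$.

### 2.2. Integrability

Let $\alpha=A\,dx+B\,dy$ depend on $s$, and let $d$ act only on $x,y$. The form $\alpha+h\,ds$ is integrable if and only if
$$h\,d\alpha=\alpha\wedge(\partial_s\alpha-dh).\tag{2.2}$$
When $h=\alpha(\xi)$, this is equivalent to $\alpha\wedge(\partial_s\alpha-L_\xi\alpha)=0$. Equation (2.2) also shows that $\omega$ is u-rigid if $d\omega(0)\neq0$.

### 2.3. A vanishing lemma

**Lemma 2.1.** *Let $Y\subset\mathbb P^n$, $n\ge3$, be a subscheme of codimension two and degree $\delta$. Then $H^0(\mathcal Ext^2(\mathcal O_Y,\mathcal O(-g)))=0$ for $g\ge\delta+2$.*

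*Proof.* We claim that a subscheme of dimension $m$ and degree $\delta$ satisfies $H^{m+1}(\mathcal I_Y(j))=0$ for $j\ge\delta-m-1$. For $m=0$ this is the standard bound for finite schemes. For $m>0$, a general hyperplane section and induction show that $H^{m+1}(\mathcal I_Y(j))\to H^{m+1}(\mathcal I_Y(j+1))$ is injective in this range. Serre vanishing gives the claim.

For $m=n-2$ we obtain $H^{n-2}(\mathcal O_Y(j))=0$ when $j\ge\delta-n+1$. The group in the statement is $\mathrm{Ext}^2(\mathcal O_Y,\mathcal O(-g))$, which is dual to $H^{n-2}(\mathcal O_Y(g-n-1))$. ∎

## 3. Unfoldings of Planar Germs

### 3.1. Openness of u-rigidity

**Proposition 3.1.** *Let $\omega=a\,dx+b\,dy$ be u-rigid and let $\Lambda=\mathbb C[[t_1,\dots,t_r]]$. Suppose that $A,B,h\in\Lambda[[x,y,s]]$ satisfy (2.2), and that $(A,B)$ reduces to $(a,b)$ at $t=s=0$. Then $h\in(A,B)$.*

We construct a finite-dimensional formal space of unfoldings, compatible with the parameters $t$. Describing unfoldings by gluing along the leaves is an idea we take from [GM, Ma].

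*Proof.* **Step 1: a deformation functor.** Put
$$\mathcal O_0=\mathbb C[[x,y]],\quad \mathcal O_1=\mathcal O_0[1/a],\quad \mathcal O_2=\mathcal O_0[1/b],\quad \mathcal O_3=\mathcal O_0[1/ab].$$
Then $\mathcal O_1\cap\mathcal O_2=\mathcal O_0$. Let $\mathfrak g_i$ be the Lie algebra of operators $\gamma=(\xi,f)=L_\xi+f$ on $1$-forms, where the vector field $\xi$ and the function $f$ have coefficients in $\mathcal O_i$. For a form $\alpha$, possibly with parameters, let
$$\mathfrak l_i(\alpha)=\{(\xi,f):\ \alpha(\xi)=0,\ L_\xi\alpha+f\alpha=0\}.$$
If $\alpha=i_v(dx\wedge dy)$ deforms $\omega$ and $i\ge1$, this algebra consists of the pairs $(\phi v,-\phi\operatorname{div}v)$ with $\phi$ arbitrary. Also $g\,\mathfrak l_i(\alpha)g^{-1}=\mathfrak l_i(g\alpha)$ for $g$ in the groups below.

Let $\omega_\Lambda=(A\,dx+B\,dy)|_{s=0}$. For an Artin local $\Lambda$-algebra $R$ with residue field $\mathbb C$, set $G_i(R)=\exp(\mathfrak g_i\otimes\mathfrak m_R)$. Let $L_i(R)\subset G_i(R)$ be the subgroup corresponding to $\mathfrak l_i(\omega_\Lambda\otimes R)$. Define
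$$\Phi(R)=\{(g_1,g_2)\in G_1(R)\times G_2(R):\ g_2^{-1}g_1\in L_3(R)\}/\sim ,$$
where $(g_1,g_2)\sim(gg_1l_1,\,gg_2l_2)$ for $g\in G_0(R)$ and $l_i\in L_i(R)$.

The set of pairs and the groups $G_0,L_1,L_2$ commute with fiber products of rings. The groups also preserve surjections. Thus $\Phi$ satisfies Schlessinger's conditions $(H_1)$ and $(H_2)$.

A tangent vector to $\Phi$ is represented by $\gamma_i=(\xi_i,f_i)\in\mathfrak g_i$ with $\gamma_1-\gamma_2\in\mathfrak l_3(\omega)$. It determines a class
$$\omega(\xi_1)=\omega(\xi_2)\in\mathcal O_0/(a,b).\tag{3.1}$$
If this class vanishes, we can use $\mathfrak g_0$ and the $\mathfrak l_i(\omega)$ to make $\xi_1=\xi_2=0$. Then $f_1=f_2\in\mathcal O_0$, so the tangent vector is zero. Hence the tangent space has finite dimension.

By [Sc, Theorem 2.11], $\Phi$ has a hull. This is a complete Noetherian local $\Lambda$-algebra $K$ with a smooth morphism $\mathrm{Hom}_\Lambda(K,-)\to\Phi$ which is bijective on tangent spaces.

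**Step 2: $K$ is finite over $\Lambda$.** Otherwise $K/\mathfrak m_\Lambda K$ has positive dimension, and there is a nonconstant map $\rho:K/\mathfrak m_\Lambda K\to\mathbb C[[s]]$. Let $\rho(\mathfrak m_K)$ generate the ideal $(s^k)$. Modulo $s^{k+1}$, the map $\rho$ is a nonzero tangent vector followed by $\epsilon\mapsto s^k$.

Lifting representatives order by order, we represent $\rho$ by a pair
$$g_i=1+s^k\gamma_i+\cdots$$
over the rings $\mathcal O_i[[s]]$, where the class (3.1) of $(\gamma_1,\gamma_2)$ is some $h_0\notin(a,b)$.

The form $\alpha=g_1\omega=g_2\omega$ has coefficients in $\mathcal O_0[[s]]$. Write $(\partial_sg_i)g_i^{-1}=(\zeta_i,\phi_i)$. These two operators differ by an element of $g_2\mathfrak l_3(\omega)g_2^{-1}=\mathfrak l_3(\alpha)$. So $h'=\alpha(\zeta_1)=\alpha(\zeta_2)$ belongs to $\mathcal O_0[[s]]$.

Since $\partial_s\alpha=L_{\zeta_1}\alpha+\phi_1\alpha$, the form $\alpha+h'ds$ is an unfolding of $\omega$. We have $h'=ks^{k-1}h_0+O(s^k)$, and $s$ is not a zero divisor modulo the coefficients of $\alpha$. Hence this unfolding is nontrivial, a contradiction.

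**Step 3: conclusion.** Now let $\alpha=A\,dx+B\,dy$. Put $\xi_1=(h/A)\partial_x$ and $\xi_2=(h/B)\partial_y$, with coefficients in $\mathcal O_i[[t,s]]$. By §2.2 there are unique $\gamma_i=(\xi_i,f_i)$ with $\partial_s\alpha=\gamma_i\alpha$, and $\gamma_1-\gamma_2\in\mathfrak l_3(\alpha)$.

Solve $\partial_sg_i=\gamma_ig_i$ with $g_i|_{s=0}=1$. Then $g_i\omega_\Lambda=\alpha$. The element $l=g_2^{-1}g_1$ satisfies
$$(\partial_sl)l^{-1}=g_2^{-1}(\gamma_1-\gamma_2)g_2\in\mathfrak l_3(\omega_\Lambda).$$
So $(g_1,g_2)$ defines compatible elements of $\Phi(\Lambda[[s]]/\mathfrak m^j)$, where $\mathfrak m=(t,s)$. They are induced by a $\Lambda$-morphism $K\to\Lambda[[s]]$.

An element of $\Lambda[[s]]$ which is integral over $\Lambda$ lies in $\Lambda$, as one sees by differentiating its minimal equation. By Step 2, the morphism therefore factors through $\Lambda$.

Thus, modulo $\mathfrak m^j$, we can write $g_1=gc_1l_1$, with $g\in G_0$, $l_1\in L_1$ and $c_1$ independent of $s$. Differentiating gives
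$$\gamma_1\in(\partial_sg)g^{-1}+\mathfrak l_1(\alpha)\pmod{\mathfrak m^{j-1}} .$$
The operator $(\partial_sg)g^{-1}$ has no poles, so $h=\alpha(\xi_1)\in(A,B)+\mathfrak m^{j-1}$. This holds for all $j$, and Krull's intersection theorem finishes the proof. ∎

### 3.2. Multiplicity one

**Proof of Theorem 3(a).** Suppose $\omega=a'(x^m,y)\,d(x^m)+b'(x^m,y)\,dy$ with $m\ge2$. Replacing $x^m$ by $x^m+s$ gives an unfolding. If it were trivial, then $a'\in(x^{m-1}a',b')$, so $b'$ would divide $a'$. This is impossible at an isolated singularity.

For the converse, let $\Omega$ be a nontrivial unfolding of $\omega$. By §2.2, $d\omega(0)=0$. So the linear part of $\omega$ is exact, and we may assume that $y\,dy$ has coefficient $1$.

Give $y$ weight $1$, and give $x$ and $s$ weight $3$; differentials have the same weights. All terms of $\Omega$ other than $y\,dy$ have weight at least $3$. Suppose inductively that
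$$\Omega=y\,dy+dG+y\,dH+\eta+(\text{higher weight}),$$
where $G,H\in\mathbb C[[x,s]]$ vanish at $0$ and $\eta$ has weight $j\ge3$.

A substitution $y\mapsto y+\varphi$ and multiplication by $1+\psi$, with $\varphi,\psi$ of weights $j-1,j-2$, add $d(y\varphi)+\psi y\,dy$ to $\eta$. So we may assume that $\eta=\sum y^i\alpha_i$, where the $\alpha_i$ are forms in $(x,s)$.

The part of weight $j+2$ of $\Omega\wedge d\Omega=0$ equates $\sum y^{i+1}dy\wedge d\alpha_i$ with a term of $dy\wedge dG\wedge dH$. The latter does not depend on $y$. Hence $\alpha_i=dc_i$ for all $i$. For $i\ge2$, the term
$$y^idc_i=d(y^ic_i)-iy^{i-2}c_i\,y\,dy$$
can be removed. We add $c_0$ to $G$ and $c_1$ to $H$. In the limit,
$$\Omega=y\,dy+dG+y\,dH,\qquad dG\wedge dH=0 .$$
If $\omega$ already has this shape, all the terms $\eta$ lie in the ideal $(s,ds)$, and the procedure does not change $\omega$.

Next we use the factorization of Mattei and Moussu [MM], which has a short proof here. Since the singularity is isolated, $G(x,0)\ne0$. So $\mathbb C[[x,s]]$ is finite over $\mathbb C[[G,s]]$. The derivation $\partial_s-(G_s/G_x)\partial_x$ kills $G$ and $H$. Applying it to the minimal equation of $H$ shows that $H$ is integral over $\mathbb C[[G]]$. The normalization of $\mathbb C[[G]][H]$ is therefore a subring $\mathbb C[[f]]\subset\mathbb C[[x,s]]$.

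If $f(x,0)$ had order one, then $\Omega$ would have no $ds$ term in the coordinates $(f,y,s)$, and it would be trivial. So $f(x,0)$ has order $m\ge2$, and it equals $x^m$ in a suitable coordinate. Then $\omega$ is a pull-back, and $m$ divides the orders of $G(x,0)$ and $H(x,0)$. This proves both assertions. ∎

### 3.3. Multiplicity two

Fix $l_i,\lambda_i$ as in Theorem 3(b), and put $\lambda=\sum\lambda_i$. Give $x,y$ weight $1$ and $s$ weight $1/k$, and let $E$ be the corresponding Euler field. Suppose that the polynomials $P_i=l_i+c_is^k$ are linearly independent. Set
$$P=P_1P_2P_3,\qquad\theta=\sum\lambda_i\,dP_i/P_i,\qquad\Omega_0=P\theta .$$

**Lemma 3.2.** *Let $\eta$ be a polynomial form of weight $3+j$, $j>0$, with $\theta\wedge d(\eta/P)=0$. Then $\eta$ is the first variation of $uP\theta$ under a substitution $u=1+\epsilon g_0$, $P_i\mapsto P_i+\epsilon g_i$, for polynomials $g_0$ of weight $j$ and $g_1,g_2,g_3$ of weight $1+j$.*

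*Proof.* Put $\beta=\eta/P-d(i_E\eta/P)/j$. Then $i_E\beta=0$ and $i_Ed\beta=j\beta$. Contracting $\theta\wedge d\beta=0$ with $E$ shows that $\beta$ is closed for the regular singular connection $d-(j/\lambda)\theta$ on $M=\{P\ne0\}$. This connection has nontrivial monodromy, because $j\lambda_1/\lambda\notin\mathbb Z$.

The surface $P=0$ is quasi-homogeneous and has normal crossings outside the origin. By the theorem of Lê and Saito [LS], $\pi_1(M)$ is abelian. So every nontrivial rank one local system on $M$ has $H^1=0$. By Deligne's comparison between algebraic and analytic de Rham cohomology [D, II.6.2], $\beta$ is algebraically exact for the connection. Thus
$$\eta/P=dH+G\theta,\qquad H,G\in\mathbb C[x,y,s,1/P]\ \text{ of weight }j .$$
In particular $\theta\wedge dH=\Omega_0\wedge\eta/P^2$.

Suppose $H=H_m/P_1^m$ has a pole of order $m\ge2$ along $P_1=0$. Then, on that surface,
$$\lambda_1\,dH_m/H_m=-m(\lambda_2\,dP_2/P_2+\lambda_3\,dP_3/P_3).$$
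This is impossible, since $m\lambda_2/\lambda_1\notin\mathbb Z$. The same applies to $P_2$ and $P_3$, so $H=Q/P$ with $Q$ a polynomial. We obtain
$$\Omega_0\wedge\eta=\Omega_0\wedge dQ+Q\,d\Omega_0 .$$

On the three curves $P_i=P_{i'}=0$, the form $\Omega_0$ vanishes, while $d\Omega_0$ is generically nonzero. So $Q$ vanishes on them. The ideal $(P_2P_3,P_1P_3,P_1P_2)$ is determinantal of codimension two and generically reduced, hence radical. Therefore $H=\sum\lambda_ig_i/P_i$ for polynomials $g_i$.

The variation of $P\theta$ defined by the $g_i$ is the polynomial form $P\big(dH+(\sum g_i/P_i)\theta\big)$. It differs from $\eta$ by a rational multiple $g_0\Omega_0$. Since $\Omega_0$ has no divisorial zeros, $g_0$ is a polynomial. ∎

**Proof of Theorem 3(b).** If $\omega$ has the stated logarithmic form, replace $F_3$ by $F_3+s$. The resulting $h$ has initial part $\lambda_3l_1l_2$ on $s=0$. The quadrics $l_il_{i'}$ are independent, so $l_1l_2$ is not $\omega_2(\xi)$ for any constant $\xi$. The unfolding is therefore nontrivial.

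Conversely, let $\Omega$ be a nontrivial unfolding. For each of its terms, let $c$ be the degree in $x,y$ and $m$ the degree in $s$, counting differentials. If $c\ge3$ for all terms, then $h\in(x,y)^3$. But in that case $(x,y)^3\subset(A,B)$ by Nakayama's lemma, since the coefficients of $\omega_2$ are coprime quadrics.

So some terms have $c<3$. Give $s$ the weight $w=\max(3-c)/m$, taken over these terms. The initial part $\Omega_0$ of $\Omega$ is integrable, has weight $3$, involves $s$, and restricts to $\omega_2$.

Let $E$ be the Euler field and put $P=i_E\Omega_0/\lambda$. Contracting the integrability equation with $E$ gives $d(\Omega_0/P)=0$. Since $P(x,y,0)=l_1l_2l_3$, the polynomial $P$ is reduced. Hence $\Omega_0/P$ is a combination of the logarithmic differentials of its factors. The residues $\lambda_i$ are distinct, so these factors are $P_i=l_i+c_is^k$, where $k=1/w$ is an integer.

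If the $P_i$ are linearly dependent, a translation of $(x,y)$ by a multiple of $s^k$ makes all the $c_i$ zero. We then start again, with a larger $k$. If this went on forever, the translations would converge to one after which $c\ge3$ for all terms, and $\Omega$ would be trivial. So we may assume that the $P_i$ are independent.

Suppose $\Omega$ agrees with a form $uF_1F_2F_3\sum\lambda_i\,dF_i/F_i$, where $F_i=P_i+\cdots$, in all weights below $3+j$. Both forms are integrable, so their difference $\eta$ in weight $3+j$ satisfies $\theta\wedge d(\eta/P)=0$. Lemma 3.2 absorbs $\eta$ into $u$ and the $F_i$. Passing to the limit and setting $s=0$ gives the required expression for $\omega$.

Finally, the cubic part of such an expression depends linearly on $2+9$ parameters: the linear part of $u$ and the quadratic parts of the $F_i$. Consider the $8$-dimensional subspace on which $l_i$ divides the quadratic part of $F_i$ for each $i$. There the cubic part is $l_1l_2l_3\,d\ell+\ell'\omega_2$, with $\ell,\ell'$ linear. So the image has dimension at most $4+3=7$, whereas cubic forms make up a space of dimension $8$. ∎

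## 4. Division Lemmata

### 4.1. Tame components

**Lemma 4.1.** *Let $(\mathcal F_t)$ be a family of foliations and let $Z$ be a tame component of $\mathrm{Sing}(\mathcal F_0)$. Then $\Pi$ factors at a general point of $Z$.*

*Proof.* By §2.1, it suffices to treat the point given by the definition of tameness.

**Case (K).** This case is classical [Me, PS]. At regular points, $d\omega$ is decomposable and $\omega$ is a contraction of it. By continuity this remains true wherever $d\omega\ne0$. So $\omega=i_vd\omega$ and $d\omega=i_{Y_2}\cdots i_{Y_p}\mathrm{vol}$ for holomorphic $v,Y_i$.

**Case (R).** Take the given surface as the slice $z=0$, and write $\omega=A\,dx+B\,dy+\sum h_i\,dz_i$. Apply Proposition 3.1 with $s=z_i$, treating $t$ and the other $z_j$ as parameters. It gives $h_i\in(A,B)$ formally, hence analytically by faithful flatness. Now use (2.1).

**Case (S).** Take the given germ as the slice $z=0$. If the linear part of $v$ has nonzero trace, we are in case (K). Suppose the trace is zero. On the slice, $v$ vanishes along a set of codimension at most two, so its linear part has rank at most two. It is therefore diagonalizable, with eigenvalues $\mu,-\mu,0,\dots,0$ and $\mu\neq0$.

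Choose two coefficients $A,B$ of $v(x,z,t)$ whose differentials in $x$ are independent. If the ideal of all coefficients is larger than the prime ideal $(A,B)$, it has height at least three. The de Rham–Saito division lemma [Sa] then shows that $v$ divides each $\sigma_i$, and (2.1) applies.

Otherwise $v=A\alpha+B\beta$, with $\alpha,\beta$ independent vector fields. The Koszul complex of $(A,B,0,\dots,0)$ gives
$$\sigma_i=\phi_i\,\alpha\wedge\beta+v\wedge\xi_i .$$
It suffices to show that $\phi_i$ vanishes on the manifold $W=\{A=B=0\}$, for then $v$ divides $\sigma_i$. Suppose it does not.

At a general point of $W$ we then have $\sigma_i\ne0$, so the foliation is regular there. On the slice through this point, $i_v\mathrm{vol}$ is a unit times $df_1\wedge\dots\wedge df_q$. The linear part of $v$ is nonzero, so $(f_1,\dots,f_q)$ has rank $q-1$. It is also non-nilpotent, so the Morse lemma with parameters applies. We obtain coordinates $(x,y,u_1,\dots,u_{q-1})$ on the slice in which $v$ is a unit times $x\partial_x-y\partial_y$.

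At each point of $W$, let $v$ act on the $m$-jets of functions on the slice. At a general point, the kernel has dimension $r_m$, the number of monomials $u^I(xy)^j$ of degree at most $m$. By semicontinuity, the kernel at the origin has dimension at least $r_m$. But the eigenvalues show that the *generalized* kernel at the origin has dimension exactly $r_m$. So the two kernels coincide.

Generalized kernels surject onto each other as $m$ decreases. Hence, in coordinates diagonalizing its linear part, $v(x,0,0)$ has formal first integrals with initial terms $u_1,\dots,u_{q-1}$ and $xy$. By the formal Morse lemma it is orbitally equivalent to $x\partial_x-y\partial_y$. This contradicts (S). ∎

### 4.2. Lifting a basis

Let $T$ be the tangent bundle of the central fiber, and suppose that $\mathcal E=T\mathcal F_0$ is locally free. In a local basis $X_1,\dots,X_p$ of $\mathcal E$, define
$$D:\mathcal Hom(\mathcal E,T)\to\textstyle\bigwedge^pT\otimes\det\mathcal E^*,\qquad D\psi=\sum_iX_1\wedge\dots\wedge\psi(X_i)\wedge\dots\wedge X_p .$$
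Let $\mathcal M$ be its image. The kernel of $D$ is the sheaf $\mathfrak{sl}(\mathcal E)$ of traceless endomorphisms. This is clear at regular points, and follows everywhere by Hartogs' theorem.

Suppose that $\varphi(t):\mathcal E\to T$ extends the inclusion and that, for some $k\ge1$,
$$\Pi(t)=\textstyle\bigwedge^p\varphi(t)+t^k\eta\pmod{t^{k+1}}.\tag{4.1}$$
If $\eta=D\psi$, then $\varphi+t^k\psi$ solves $\Pi=\bigwedge^p\varphi$ modulo $t^{k+1}$.

**Lemma 4.2.** *(a) The germ of $\eta$ lies in $\mathcal M$ at every point where $\Pi$ factors.*

*(b) If $\eta$ lies in $\mathcal M$ outside a set of codimension at least three, then it lies in $\mathcal M$ everywhere.*

*Proof.* (a) Let $\Pi=Y_1\wedge\dots\wedge Y_p$. At regular points, the $\varphi(X_i)$ and the $Y_i$ are two bases of the same module modulo $t^k$. They differ by a matrix of determinant $1$ modulo $t^k$, and this matrix extends across the singular set by Hartogs' theorem. Lift it to a matrix of determinant exactly $1$ and change the $Y_i$ accordingly. Then $Y_i=\varphi(X_i)+t^k\psi(X_i)+\cdots$ for some $\psi$, and $\eta=D\psi$.

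(b) The cokernel of $D$ has a locally free resolution of length two. By the Auslander–Buchsbaum formula, it has no associated point of codimension at least three. ∎

Part (b) plays the role of the depth arguments in [CP, PS]. Neither part uses integrability.

**Remark 4.3.** Condition (R) is optimal. Let $\Omega=A\,dx+B\,dy+h\,ds$ be a nontrivial unfolding of $\omega$. Substituting $s=tz$ gives a formal family of foliations of $(\mathbb C^3,0)$. At $t=0$ it is the product defined by $\omega$, whose tangent sheaf is free and contains $\partial_z$.

If $\Pi$ factored, $\partial_z$ would lift to $\mathcal T$. Then $t\,h(x,y,tz)$ would lie in the ideal of $A(x,y,tz)$ and $B(x,y,tz)$. This is false, because $h$ is a nonzero element of the free $\mathbb C[[s]]$-module $\mathbb C[[x,y,s]]/(A,B)$.

## 5. Foliations with Split Tangent Sheaf

**Proof of Theorem 2.** By Lemma 4.1, $\Pi$ factors on the central fiber outside a set of codimension at least three. Near any point of that fiber, trivialize the submersion. Lemma 4.2 then solves $\Pi=\bigwedge^p\varphi$ to every order in $t$.

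So $\Pi$ factors in the completed local ring, and the completion of $\mathcal T$ is free. Hence $\mathcal T$ is free at that point. By §2.1, it restricts to the sheaves $T\mathcal F_t$. ∎

**Proof of Theorem 1.** Let $\mathcal E=T\mathcal F$. The foliations with tangent sheaf isomorphic to $\mathcal E$ are those of the form $[\bigwedge^p\varphi]$ with $\varphi\in\mathrm{Hom}(\mathcal E,T\mathbb P^n)$. They form a constructible set $\Sigma$.

If $\mathcal F$ is not in the interior of $\Sigma$, there is an algebraic curve through $\mathcal F$ whose generic point is not in $\Sigma$. Parametrize a branch of it by $\Pi(t)$. A formal solution of $\Pi(t)=\bigwedge^p\varphi(t)$ would put the generic point in $\Sigma$. So it suffices to construct such a solution.

Since $H^1(\mathbb P^n,\mathfrak{sl}(\mathcal E))=0$, every global section of $\mathcal M$ has the form $D\psi$. It therefore suffices to show that $\eta$ in (4.1) is always a section of $\mathcal M$. By Lemmas 4.1 and 4.2(a), this holds on the regular locus $U$ and at the generic points of the tame components. Lemma 4.2(b) then settles case (1).

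In case (2), let $Y$ be the union of the primary components of $\mathrm{Sing}(\mathcal F)$ supported on the non-tame components. It has degree $\delta(\mathcal F)$. We must show that $\eta\in\mathcal M$ at the generic points of $Y$.

Put $\mathcal N=T\mathbb P^n/\mathcal E$. Writing $\eta=D\psi$ locally on $U$ gives a well-defined map $\bar\psi:\mathcal E|_U\to\mathcal N|_U$, which extends to $\mathcal E\to\mathcal N^{**}$. Let
$$\kappa:\mathcal E\to\mathcal N^{**}/\mathcal N$$
be the induced map. It vanishes wherever $\eta\in\mathcal M$. Dualizing the exact sequence
$$0\to\mathcal N^*\to\Omega^1_{\mathbb P^n}\to\mathcal E^*\to\mathcal C\to0,$$
which defines $\mathcal C$, identifies $\mathcal N^{**}/\mathcal N$ with $\mathcal Ext^2(\mathcal C,\mathcal O)$.

Let $\overline{\mathcal C}$ be the image of $\mathcal C$ in the sum of its stalks at the generic points of $Y$, and let $\mathcal K$ be the kernel of $\mathcal C\to\overline{\mathcal C}$. There is an exact sequence
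$$0\to\mathcal Ext^2(\overline{\mathcal C},\mathcal O)\to\mathcal Ext^2(\mathcal C,\mathcal O)\to\mathcal Ext^2(\mathcal K,\mathcal O).$$
The last sheaf is zero or pure of codimension two [HL, §1.1], and it vanishes at the generic points of $Y$. Since $\kappa$ vanishes at all other points of codimension two, it takes values in $\mathcal Ext^2(\overline{\mathcal C},\mathcal O)$.

At the generic points of $Y$, the fields $X_1,\dots,X_{p-1}$ are independent. So $\mathcal C$ is generated there by the summand $\mathcal O(-e_p)$ of $\mathcal E^*$, and its annihilator is its Fitting ideal $\mathcal I_Y$. We obtain an injection $\mathcal O_Y(-e_p)\to\overline{\mathcal C}$ whose cokernel has codimension at least three. Consequently
$$\mathcal Ext^2(\overline{\mathcal C},\mathcal O)\subset\mathcal Ext^2(\mathcal O_Y,\mathcal O(e_p)).$$
For $i<p$, the restriction of $\kappa$ to $\mathcal O(e_i)$ is thus a section of $\mathcal Ext^2(\mathcal O_Y,\mathcal O(e_p-e_i))$. It is zero by Lemma 2.1.

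Near a general point of $Y$, we can therefore lift $\bar\psi(X_i)$ to a vector field $\psi_i$ for each $i<p$. The $p$-vector
$$\eta-\sum_{i<p}X_1\wedge\dots\wedge\psi_i\wedge\dots\wedge X_p$$
is divisible by $X_1\wedge\dots\wedge X_{p-1}$ on $U$. These fields are independent at the point considered, so the divisibility extends across $Y$. Hence $\eta\in\mathcal M$ there, and Lemma 4.2(b) concludes the proof.

Integrability entered only through Lemma 4.1. This gives the statement for distributions. ∎

## 6. Two Applications

### 6.1. Linear pull-backs

The linear pull-back to $\mathbb P^n$ of a degree $d$ foliation of $\mathbb P^2$ has tangent sheaf $\mathcal O(1)^{n-2}\oplus\mathcal O(1-d)$. Conversely, a foliation with this tangent sheaf is a linear pull-back [CP, §5.1]. The first $n-2$ generators are dependent only along the center of projection, which has codimension three. Theorem 1 thus gives the following extension of the theorem of Camacho and Lins Neto [CaL].

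**Corollary 6.1.** *Let $\mathcal G$ be a foliation of degree $d\ge2$ on $\mathbb P^2$. Suppose that the Milnor numbers of its singularities that are not u-rigid add up to at most $d-2$. Then every foliation close to a linear pull-back of $\mathcal G$ is a linear pull-back.*

The bound is sharp. For each $d\ge2$ there is a foliation $\mathcal H\in\mathscr F_1(3,d)$ with $T\mathcal H=\mathcal O\oplus\mathcal O(2-d)$ and finitely many non-Kupka points [CCGL]. Comparing second Chern classes in
$$0\to T\mathcal H\to T\mathbb P^3\to\mathcal I_{\mathrm{Sing}(\mathcal H)}(d+2)\to0$$
gives $\deg\mathrm{Sing}(\mathcal H)=d^2+2$.

Let $\mathcal G$ be a general plane section of $\mathcal H$, say by $x_3=0$. Its Milnor numbers add up to $d^2+d+1$, and the Kupka curves of $\mathcal H$ account for $d^2+2$ of this. So its linear pull-back $\mathcal F$ satisfies
$$\delta(\mathcal F)\le d-1=e_1-e_2-1 .$$
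Yet $\mathcal F$ is the limit, as $t\to0$, of the pull-backs of $\mathcal H$ under $x_3\mapsto tx_3$. These have a different splitting type.

### 6.2. Non-reduced components

**Proof of Theorem 4.** In the chart $z=1$ of $\mathbb P^3$, with coordinates $(x,y,w)$, the foliation $\mathcal F_k$ is given by
$$\omega=(ky^k-Nwx^{k-1})\,dx+(Nwy-2xy^{k-1})\,dy+(2x^k-ky^2)\,dw .$$
The coefficients are coprime, and the part of top degree is not killed by the radial field. So $\mathcal F_k$ has degree $k$ and $T\mathcal F_k=\mathcal O\oplus\mathcal O(2-k)$. We have
$$L_S\omega=(k^2+2)\,\omega,\qquad d\omega=-(k^2+2)\,i_v(dx\wedge dy\wedge dw).$$

**The non-Kupka set.** In this chart it is the line $L=\{x=y=0\}$. To examine the plane at infinity, homogenize, and let $R$ be the radial field of $\mathbb C^4$. The differential of the homogeneous form is a nonzero multiple of $i_{S'}i_v\mathrm{vol}$, where
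$$S'=(k+2)S-(k^2+2)R,\qquad v=yz^{k-2}\partial_x+x^{k-1}\partial_y+y^{k-1}\partial_w .$$
The eigenvalues of $S'$ on $x$ and $y$ are $-(k^2-2k-2)$ and $2k-2$, both nonzero. On $z=0$, the $(x,y)$-minor of $(S',v)$ forces $x=0$, and the $(y,w)$-minor then forces $y=0$. So $L$ is the only non-Kupka component.

**The line $L$ is tame.** We have
$$v(x^{i+1}y^j)=(i+1)x^iy^{j+1}+jx^{i+k}y^{j-1}.$$
Using this for $j=k-2,k-4,\dots,1$, we find a polynomial $Q(x,y)$ of $S$-weight $N$ such that
$$y^{k-1}=v(Q)+cx^r,\qquad r=k(k-1)/2,\quad c\ne0 .$$
In the coordinates $(x,y,w'=w-Q)$, the field $S$ keeps its form and $v=y\partial_x+x^{k-1}\partial_y+cx^r\partial_{w'}$. On the surface $w'=1$, the form $\omega$ becomes
$$(kcx^ry-Nx^{k-1})\,dx+(Ny-2cx^{r+1})\,dy .$$
With $\tilde y=y-(2c/N)x^{r+1}$, this is $N(\tilde y\,d\tilde y+dG+\tilde y\,dH)$, where $G(x)$ has order $k$ and $H(x)$ has order $r+1$. As $k$ is odd, it divides $r$, so these orders are coprime. Theorem 3(a) shows that (R) holds.

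**The orbit is open.** We argue as in [CCGL, CP]. By Theorem 1, a nearby foliation $[\omega']$ has the same splitting type. So it is tangent to a linear vector field $S_1$ close to $S$. Since $S$ has distinct eigenvalues, a change of coordinates close to the identity makes $S_1$ diagonal. By integrability, $\omega'$ is an eigenvector of $L_{S_1}$.

Expand homogeneous forms as sums of monomials in $(x,y,z,w)$ times logarithmic forms with constant coefficients. The exponents occurring in $\omega$ are
$$(k,0,1,1),\qquad(0,2,k-1,1),\qquad(1,k,1,0).$$
They also occur in $\omega'$, so $S_1$ gives them the same weight. This forces $S_1\in\langle S,R\rangle$. Hence $\omega'$ is killed by $S$, and its exponents $m$ satisfy
$$2m_x+km_y+Nm_w=k^2+2,\qquad |m|=k+2 .$$
The solutions are the three exponents above and, for $k=3$, the exponent $(4,1,0,0)$.

The logarithmic form attached to $m$ is killed by $S$ and $R$, and omits each variable whose exponent is zero. It is therefore unique up to a scalar for the three listed exponents, and zero for $(4,1,0,0)$. The diagonal torus rescales the three scalars independently. So $\omega'$ is conjugate to $\omega$.

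For $n>3$, the linear pull-back has tangent sheaf $\mathcal O(1)^{n-3}\oplus\mathcal O\oplus\mathcal O(2-k)$ and only tame components. By Theorem 1, a nearby foliation is tangent to $n-3$ independent constant vector fields close to the original ones. It is thus a linear pull-back of its restriction to $\mathbb P^3$, and that restriction is conjugate to $\mathcal F_k$.

**The component is not reduced.** The form
$$\eta=k^2y^{k-2}dx-2(k-2)xy^{k-3}dy-2k\,dw$$
defines a section of $\Omega^1_{\mathbb P^3}(k+2)$. We have $d\eta=-(k-2)(k^2+2)y^{k-3}dx\wedge dy$, and substitution gives
$$\omega\wedge d\eta+\eta\wedge d\omega=0 .$$
So $\eta$ is a Zariski tangent vector to $\mathscr F_1(3,k)$.

Tangent vectors to the orbit have the form $L_\xi\omega+g\omega$. They pull back to zero on $L$, because $\omega$ and $d\omega$ vanish along $L$. But $\eta$ pulls back to $-2k\,dw$. The same argument applies after a linear pull-back. Thus the Zariski tangent space is larger than the tangent space to the open orbit at each of its points, and the scheme is not reduced there. ∎
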